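\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}

\title[A short proof of the Thorner--Zhao theorem]{A short proof of the Thorner--Zhao theorem on Landau--Siegel zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

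\begin{abstract}
Thorner and Zhao ruled out Landau--Siegel zeros for eight families of Rankin--Selberg and triple product $L$-functions. We give a short proof of their theorem, based on the Cauchy--Schwarz inequality, and we remove the extra hypotheses that they needed for two of the families.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Fix a number field $F$ with adele ring $\mathbb{A}_F$. We write $\fF_n$ for the set of unitary cuspidal automorphic representations of $\GL_n(\mathbb{A}_F)$. An element $\tau$ of $\fF_n$ has degree $n$, contragredient $\tilde\tau$, central character $\omega_\tau$, and analytic conductor $\fC_\tau$. The notation $\tau\sim\tau'$ means that $\tau'=\tau\otimes\psi$ for some $\psi\in\fF_1$. A \emph{self-twist} of $\tau$ is a nontrivial $\psi\in\fF_1$ with $\tau\otimes\psi=\tau$, and an element of $\fF_2$ that has a self-twist is \emph{dihedral}.

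Rankin--Selberg $L$-functions do not vanish on $[1,\infty)$ \cite{Shahidi}. For applications to primes, one wants to extend this interval to $[1-c/\log Q,\infty)$, where $Q$ is the product of the analytic conductors involved and $c>0$ is an effective constant depending only on the degrees. When this can be done, the $L$-function is said to have \emph{no exceptional zero}, or no Landau--Siegel zero. For context, we recall some of the known cases.

\begin{proposition}
\label{prop:list}
There is no exceptional zero for
\begin{enumerate}[leftmargin=*]
\item \cite{Banks,HR} $L(s,\tau)$, where $\tau\in\fF_2\cup\fF_3$;
\item \cite{RW} $L(s,\pi\times\pi')$, where $\pi,\pi'\in\fF_2$ are non-dihedral and $\pi\not\sim\pi'$;
\item \cite{Luo} $L(s,\pi\times\pi_0)$, where $\pi\in\fF_2$, $\pi_0\in\fF_3$, and $\pi_0\not\sim\Sym^2(\pi)$;
\item \cite{HB,W} $L(s,\tau\times\tau')$, where $\tau,\tau'$ are cuspidal and exactly one of them is self-dual.
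\end{enumerate}
\end{proposition}

Building on \cite{T1,T2,Zhao}, Thorner and Zhao \cite[Theorem~1.3]{TZ} added eight families whose modularity is unknown. Our purpose is to give a simpler proof of their theorem, in the following stronger form.

\begin{theorem}
\label{thm:main}
There is an absolute, effectively computable constant $c>0$ with the following property. Suppose that $\pi,\pi',\pi''\in\fF_2$ are non-dihedral and that no two of them are twists of each other. Suppose that $\pi_0\in\fF_3$ is a twist of neither $\Sym^2(\pi)$ nor $\Sym^2(\pi')$, and that $\chi\in\fF_1$. Let $L(s)$ be one of
\begin{itemize}[leftmargin=4em]
\item[\textup{(1a)}] $L(s,\Sym^2(\pi)\times\pi_0)$,
\item[\textup{(1b)}] $L(s,\Sym^3(\pi)\times(\Sym^2(\pi')\otimes\chi))$,
\item[\textup{(1c)}] $L(s,\Sym^4(\pi)\times\pi')$,
\item[\textup{(1d)}] $L(s,\pi\times\pi'\times\pi'')$,
\item[\textup{(1e)}] $L(s,\pi\times\pi'\times\pi_0)$,
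\item[\textup{(1f)}] $L(s,\pi\times\Sym^2(\pi')\times\Sym^2(\pi''))$,
\item[\textup{(2)}] $L(s,\Sym^3(\pi)\times\pi')$,
\item[\textup{(3)}] $L(s,\Sym^4(\pi)\times(\Sym^2(\pi')\otimes\chi))$.
\end{itemize}
Let $Q$ be the product of the analytic conductors of those of $\pi,\pi',\pi'',\pi_0,\chi$ that occur in $L(s)$. Then $L(\sigma)\neq0$ for $\sigma\geq1-c/\log Q$.
\end{theorem}

\begin{remark}
\begin{enumerate}[leftmargin=*]
\item The parts are labelled as in \cite{TZ}. Each part uses only the hypotheses on the representations that occur in it. The triple products are Rankin--Selberg $L$-functions by Theorem~\ref{thm:modular}.
\item In \cite{TZ}, Part (2) assumes that $\Sym^3(\pi)\neq\Sym^3(\pi')\otimes\bar\omega_{\pi'}^2$, and Part (3) assumes that $\Sym^4(\pi)\otimes\bar\omega_\pi^2\neq\Sym^4(\pi')\otimes\bar\omega_{\pi'}^2$ or $\chi^2\omega_\pi^4\omega_{\pi'}^2\neq\one$. We need neither assumption. Such coincidences between symmetric powers arise for forms of icosahedral type \cite{Ram2}.
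\item We use no earlier theorem on exceptional zeros, and in particular no part of Proposition~\ref{prop:list}. Sections~\ref{subsec:earlier} and~\ref{subsec:ours} say which ideas are borrowed and where the simplification comes from.
\item Beyond their main theorem, Thorner and Zhao study many dihedral and twist-equivalent configurations. We do not consider those.
\end{enumerate}
\end{remark}

\subsection*{Organization}
Sections~\ref{sec:analytic} and~\ref{sec:sym} contain the analytic and automorphic background. Section~\ref{sec:strategy} proves the proposition on which every part rests. Sections~\ref{sec:1}, \ref{sec:2}, and~\ref{sec:3} prove Parts (1), (2), and (3) of Theorem~\ref{thm:main}. All implied constants are absolute and effectively computable.

\section{Analytic properties of $L$-functions}
\label{sec:analytic}

\subsection{Rankin--Selberg $L$-functions}

Let $\tau\in\fF_n$ and $\tau'\in\fF_{n'}$ with $n,n'\leq6$. At a finite place $v$ of norm $q_v$, the Euler factor of $L(s,\tau\times\tau')$ is $\prod_{j\leq nn'}(1-\alpha_j(v)q_v^{-s})^{-1}$. At an infinite place, the gamma factor is $\prod_{j\leq nn'}\Gamma_{F_v}(s+\mu_j(v))$. If $D_F$ is the absolute discriminant and $N_{\tau\times\tau'}$ is the norm of the conductor, then
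\[
\fC_{\tau\times\tau'}=D_F^{nn'}N_{\tau\times\tau'}\prod_{v\mid\infty}\prod_{j\leq nn'}(|\mu_j(v)|+3)^{[F_v:\mathbb{R}]},\qquad \fC_\tau=\fC_{\tau\times\one},
\]
where $\one\in\fF_1$ is the trivial character. We take the following facts as known.

\begin{theorem}
\label{thm:RS}
\begin{enumerate}[leftmargin=*]
\item \cite{GS,JPSS,JS,MW,Shahidi} The Euler product $L(s,\tau\times\tau')$ converges absolutely for $\re(s)>1$, continues meromorphically, and has no zero with $\re(s)\geq1$. It is entire unless $\tau'=\tilde\tau\otimes|\cdot|^{it}$ for some $t\in\mathbb{R}$, in which case it has exactly one pole, a simple one at $1-it$. The completed $L$-function has order $1$ and satisfies the usual functional equation.
\item \cite{LRS,MS} We have $|\alpha_j(v)|\leq q_v^{35/37}$ and $\re(\mu_j(v))\geq-35/37$.
\item \cite{BH,HB,W} We have $\log\fC_{\tau\times\tau'}\ll\log(\fC_\tau\fC_{\tau'})$. This bound holds place by place, for the tensor product of any two Langlands parameters of bounded dimension.
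\end{enumerate}
\end{theorem}

\subsection{Isobaric sums}

Let $Q\geq3$, and let $S$ be a set of finite places with $\prod_{v\in S}q_v\leq Q$. We work with isobaric sums $\Pi$ of $O(1)$ unitary cuspidal representations, called the \emph{constituents} of $\Pi$, such that
\begin{equation}
\label{eqn:standing}
\text{each constituent $\tau$ has degree at most $6$, is unramified outside $S$, and has $\log\fC_\tau\ll\log Q$.}
\end{equation}
For a finite place $v\notin S$ and an integer $\ell\geq1$, let $\Pi(v^\ell)$ be the sum of the $\ell$-th powers of the Satake parameters of $\Pi_v$. In this way we regard $\Pi$ as a function of $v^\ell$. Isobaric sums become sums of functions, twists and tensor products become products, and the contragredient becomes the complex conjugate.

If $f=\Pi\cdot\Pi'$ is the product of two such functions, then
\[
L^S(s,f)=\exp\Big(\sum_{v\notin S}\sum_{\ell\geq1}\frac{f(v^\ell)}{\ell q_v^{\ell s}}\Big)
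\]
is the product of the partial $L$-functions $L^S(s,\tau\times\tau')$ over the constituents $\tau$ of $\Pi$ and $\tau'$ of $\Pi'$. It depends only on $f$, so we may study it through any factorization of $f$. By Theorem~\ref{thm:RS}(1,2), it is holomorphic for $\re(s)<1$, and it is entire if and only if every $L(s,\tau\times\tau')$ is entire. In that case we say that $f$ is \emph{entire}. For example, $f$ is entire if no constituent of $\Pi$ has the same degree as a constituent of $\Pi'$.

\subsection{Real zeros}

Let $0<\eps<1/10$. No implied constant will depend on $\eps$. Take $\beta$ and $\sigma_0$ with
\begin{equation}
\label{eqn:beta}
1-\frac{\eps^2}{\log Q}\leq\beta<1,\qquad\sigma_0=1+\frac{\eps}{\log Q}.
\end{equation}
We say that $f=\Pi\cdot\Pi'$ \emph{vanishes at $\beta$} if $L^S(\beta,f)=0$. For any function $f$ of $v^\ell$, put
\[
\E(f)=(\sigma_0-1)\re\sum_{v\notin S}\sum_{\ell\geq1}\frac{f(v^\ell)\log q_v}{q_v^{\ell\sigma_0}},\qquad\|f\|=\E(|f|^2)^{1/2},
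\]
whenever the series converge absolutely. Then $\|\cdot\|$ is a weighted $\ell^2$ norm, and $|\E(fg)|\leq\|f\|\,\|g\|$.

\begin{lemma}
\label{lem:mean}
Let $\Pi$ and $\Pi'$ satisfy \eqref{eqn:standing}, and let $f=\Pi\cdot\Pi'$.
\begin{enumerate}[leftmargin=*]
\item We have $\|\Pi\|\ll1$. If $\Pi$ is cuspidal, then $\|\Pi\|^2\leq1+O(\eps)$.
\item If $f$ is entire, then $\E(f)\leq O(\eps)$.
\item If $f$ is entire and vanishes at $\beta$, then $\E(f)\leq-1+O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau,\tau'$ be as in \eqref{eqn:standing}, and let $\delta\in\{0,1\}$ be the number of poles of $L(s,\tau\times\tau')$. By Theorem~\ref{thm:RS}, the Hadamard factorization and Stirling's formula give the classical inequality
\[
-\re\frac{L'}{L}(\sigma_0,\tau\times\tau')\leq\frac{\delta}{\sigma_0-1}-\sum_\rho\re\frac{1}{\sigma_0-\rho}+O(\log Q),
\]
where $\rho$ runs over the nontrivial zeros; see \cite[Theorem~5.6]{IK} or \cite[\S3]{W}. Every term of the sum over $\rho$ is positive. By Theorem~\ref{thm:RS}(2), the places in $S$ contribute $O(\log Q)$ to the left-hand side. Also, since $\beta>35/37$, the order $m$ of $L^S(s,\tau\times\tau')$ at $\beta$ is the multiplicity of $\beta$ among the $\rho$. We discard the other zeros and multiply by $\sigma_0-1$. As $(\sigma_0-1)/(\sigma_0-\beta)\geq1/(1+\eps)$, this gives
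\[
\E(\tau\tau')\leq\delta-\frac{m}{1+\eps}+O(\eps).
\]
Summing over pairs of constituents proves (2) and (3), and taking $\Pi'=\tilde\Pi$ proves (1).
\end{proof}

\section{Symmetric power lifts}
\label{sec:sym}

\subsection{Lifts from $\GL_2$}

For $\pi\in\fF_2$ and $0\leq j\leq4$, put $A^j(\pi)=\Sym^j(\pi)\otimes\omega_\pi^{-\lfloor j/2\rfloor}$.

\begin{theorem}[\cite{GJ,Kim,KS2,KS}]
\label{thm:sym}
Let $\pi\in\fF_2$ be non-dihedral. Each $A^j(\pi)$ with $j\leq4$ is an isobaric sum of unitary cuspidal representations, compatibly with the local Langlands correspondence at every place, and $A^2(\pi)$ is cuspidal. Exactly one of the following holds.
\begin{enumerate}[leftmargin=*]
\item \textup{($\pi$ is \emph{tetrahedral}.)} $A^2(\pi)$ has a cubic self-twist $\mu$, and
\[
A^3(\pi)=(\pi\otimes\mu)\boxplus(\pi\otimes\bar\mu),\qquad A^4(\pi)=A^2(\pi)\boxplus\mu\boxplus\bar\mu.
\]
\item \textup{($\pi$ is \emph{octahedral}.)} $A^3(\pi)$ is cuspidal, and $A^4(\pi)$ is the isobaric sum of a twist of $A^2(\pi)$ and a dihedral element of $\fF_2$.
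\item Both $A^3(\pi)$ and $A^4(\pi)$ are cuspidal.
\end{enumerate}
\end{theorem}

The contragredient of $A^j(\pi)$ is a twist of $A^j(\pi)$. For even $j$, the representation $A^j(\pi)$ is self-dual with trivial central character. For odd $j$, we have $A^j(\pi\otimes\psi)=A^j(\pi)\otimes\psi$.

From now on, $\pi,\pi',\pi'',\pi_0,\chi$ are as in Theorem~\ref{thm:main}. We abbreviate
\[
x_j=A^j(\pi),\qquad y_j=A^j(\pi'),\qquad z_j=A^j(\pi''),\qquad p=\pi_0.
\]
The functions $x_2$ and $x_4$ are real, and the Clebsch--Gordan rule gives
\begin{equation}
\label{eqn:CG}
|x_1|^2=1+x_2,\qquad x_1x_2=x_1+x_3,\qquad x_2^2=1+x_2+x_4,\qquad x_1\bar{x}_3=x_2+x_4.
\end{equation}
The same holds for the $y_j$ and the $z_j$.

\subsection{Results on modularity}

\begin{theorem}[\cite{KS,Ram,RW2}]
\label{thm:modular}
Let $\nu,\nu'\in\fF_2$ be non-dihedral, and let $\tau\in\fF_3$. The tensor products $\nu\boxtimes\nu'$ and $\nu\boxtimes\tau$ are automorphic, compatibly with the local Langlands correspondence at every place.
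\begin{enumerate}[leftmargin=*]
\item If $\nu\not\sim\nu'$, then $\nu\boxtimes\nu'\in\fF_4$ and $A^2(\nu)\neq A^2(\nu')$.
\item If $\tau\not\sim A^2(\nu)$, then $\nu\boxtimes\tau\in\fF_6$.
\end{enumerate}
\end{theorem}

Suppose that $n$ is odd and that $\tau,\tau'\in\fF_n$ are self-dual with trivial central character. Then
\begin{equation}
\label{eqn:odd}
\tau\sim\tau'\quad\text{implies}\quad\tau=\tau'.
\end{equation}
Indeed, if $\tau'=\tau\otimes\psi$, then the central characters give $\psi^n=\one$, and self-duality gives $\tau\otimes\psi^2=\tau$. Thus $\tau'=\tau\otimes\psi^{n+1}=\tau$. It follows that no two of $x_2,y_2,z_2$ are twists of each other, and so
\begin{equation}
\label{eqn:cusp}
x_1y_1,\ x_1z_1,\ y_1z_1\in\fF_4,\qquad x_1y_2,\ x_2y_1,\ x_1z_2,\ x_1p,\ y_1p\in\fF_6.
\end{equation}

\subsection{Other auxiliary results}

\begin{lemma}
\label{lem:entire}
Let $0\leq j,k\leq4$ and $\psi\in\{\one,\chi\}$. If $k=2$ or $j+k$ is odd, then $x_jy_k\psi$ is entire.
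\end{lemma}

\begin{proof}
A pole would make a constituent of $x_j$ a twist of a constituent of $y_k$. By Theorem~\ref{thm:sym}, any constituent of $x_j$ of degree $3$ is a twist of $x_2$, and $x_2\not\sim y_2$. This settles $k=2$. Next, a constituent of an odd symmetric power has degree $4$ or is non-dihedral of degree $2$. A constituent of an even symmetric power has odd degree or is dihedral. This settles odd $j+k$.
\end{proof}

Let $Q$ be as in Theorem~\ref{thm:main}, and let $S$ be the set of finite places at which one of the representations occurring in $L(s)$ ramifies. The next lemma shows that all the isobaric sums used below satisfy \eqref{eqn:standing}.

\begin{lemma}
\label{lem:conductor}
Suppose that $\tau$ is obtained from the representations occurring in $L(s)$ in $O(1)$ steps. Allow each step to form a contragredient, a central character, a self-twist character, a twist by a character already formed, a lift as in Theorem~\ref{thm:sym} or~\ref{thm:modular}, or a constituent. Then $\tau$ is unramified outside $S$, and $\log\fC_\tau\ll\log Q$.
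\end{lemma}

\begin{proof}
At each place, the Langlands parameter of $\tau$ is a direct summand of a tensor product of $O(1)$ of the original parameters and their duals. Local conductors are at least $1$ and are multiplicative in direct sums. Now apply Theorem~\ref{thm:RS}(3).
\end{proof}

\section{Proof strategy for Theorem~\ref{thm:main}}
\label{sec:strategy}

A zero at $\beta$ forces one factor of a Rankin--Selberg product to be close to the negative of the conjugate of the other. It cannot be close to two nearly orthogonal functions at once.

\begin{proposition}
\label{prop:key}
Let $X$ and $Y$ be functions with $\|X\|^2,\|Y\|^2\leq1+O(\eps)$, as is the case when they are cuspidal. Suppose that $XY$ is entire and vanishes at $\beta$.
\begin{enumerate}[leftmargin=*]
\item We have $\|X+\bar Y\|\ll\sqrt\eps$.
\item If $\eps$ is small enough, then there is no function $Z$ such that $\|Z\|\ll1$, both $XZ$ and $\bar YZ$ are entire, and $XZ$ vanishes at $\beta$.
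\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mean}, $\|X+\bar Y\|^2=\|X\|^2+\|Y\|^2+2\E(XY)\leq O(\eps)$. If $Z$ exists, then the same lemma and the Cauchy--Schwarz inequality give
\[
1-O(\eps)\leq-\E(XZ)-\E(\bar YZ)\leq\|X+\bar Y\|\,\|Z\|\ll\sqrt\eps,
\]
which is false for small $\eps$.
\end{proof}

\subsection{Earlier work}
\label{subsec:earlier}

For cuspidal $X,Y,Z$, Proposition~\ref{prop:key}(2) is a form of the Landau--Page theorem; compare \cite[Theorem~A]{HR} and \cite{T3}. Up to scaling, $\|\cdot\|$ gives the metric used by Wattanawanichkul \cite{W}, who follows Granville, Soundararajan, and Koukoulopoulos. In his work on ineffective zero-free regions, Thorner \cite{T3} also deduces from a real zero that $X+\bar Y$ has small mean square, and he pairs it with a third cusp form by Cauchy--Schwarz. Booker \cite{Booker} combines Cauchy--Schwarz with eighth moments of Hecke eigenvalues for icosahedral forms, as we do in Section~\ref{sec:2}. The idea of reproducing a zero by tensoring with an adjoint lift comes from Goldfeld, Hoffstein, and Lieman \cite{HL} and from Hoffstein and Ramakrishnan \cite{HR}.

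Thorner and Zhao \cite{TZ} expand nine auxiliary Euler products, of degrees between $144$ and $900$, and compare the order of the zero at $\beta$ with the order of the pole at $1$. In our notation, a typical one is $L^S(s,|2\bar X+Y+Z|^2)$. It has at least $8$ zeros at $\beta$ and a pole of order $5+k$, where $k$ is the order of the pole of $L^S(s,|Z|^2)$. Hence they must count poles \cite[Lemma~3.8]{TZ} and argue separately when there are too many. They also distinguish cases according to self-duality and cuspidality, appealing to Proposition~\ref{prop:list} and, in Part (1a), to descent from $\GL_3$ to $\GL_2$.

\subsection{The present approach}
\label{subsec:ours}

Proposition~\ref{prop:key} asks only that $\|Z\|$ be bounded. We therefore expand no auxiliary product and count no poles, and each of Parts (1a)--(1f) becomes one row of a table, with no subcases.

Up to relabelling, the triples $(X,Y,Z)$ that we use for Parts (1b)--(1f) and (2) are the three summands behind the corresponding products in \cite{TZ}; for the triple products, see also \cite{Zhao}. Section~\ref{subsec:selftwist} adapts the self-twist argument of \cite{Luo,Zhao} and \cite[Theorem~1.7]{TZ}. The triple for Part (1a), the treatment of the pole in Part (2), and Sections~\ref{subsec:equal} and~\ref{subsec:distinct} do not come from those papers.

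\subsection{Proof organization}
\label{subsec:setup}

We first replace each $\Sym^j$ by $A^j$. The resulting central characters can be absorbed into $\pi_0$ in (1a), into $\pi$ in (1b) and (1f), into $\pi'$ in (1c) and (2), and into $\chi$ in (3). In (1b), we absorb $\chi$ into $\pi$ as well. These twists preserve the hypotheses, and by Lemma~\ref{lem:conductor} they increase $\log Q$ by at most a bounded factor. We take $Q$ and $S$ to refer to the twisted representations. With its Euler factors at $S$ removed, $L(s)$ is then $L^S(s,V)$, where $V$ is, in the eight parts respectively,
\[
x_2p,\quad x_3y_2,\quad x_4y_1,\quad x_1y_1z_1,\quad x_1y_1p,\quad x_1y_2z_2,\quad x_3y_1,\quad x_4y_2\chi.
\]

By Theorem~\ref{thm:RS}(1), $L(s)$ has no zero in $[1,\infty)$. It therefore suffices to assume that $L(\beta)=0$ for some $\beta$ as in \eqref{eqn:beta}, and to reach a contradiction when $\eps$ is a small enough absolute constant. Under this assumption, $V$ vanishes at $\beta$. So does any product $\Pi\cdot\Pi'$ that is the sum of $V$ and further such products, since their $L$-functions are holomorphic at $\beta$.

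\section{Proof of Theorem~\ref{thm:main}(1)}
\label{sec:1}

Choose $X$, $Y$, and $Z$ from the following table. The last three columns come from \eqref{eqn:CG}.
\[
\renewcommand{\arraystretch}{1.3}
\setlength{\arraycolsep}{4pt}
\begin{array}{c|c|ccc|ccc}
 & V & X & Y & Z & XY & XZ & \bar YZ\\ \hline
\text{(1a)} & x_2p & x_1p & \bar{x}_1 & \bar{x}_3 & (1+x_2)p & (x_2+x_4)p & x_2+x_4\\
\text{(1b)} & x_3y_2 & x_1y_2 & x_2 & x_2y_2 & (x_1+x_3)y_2 & (x_1+x_3)(1+y_2+y_4) & (1+x_2+x_4)y_2\\
\text{(1c)} & x_4y_1 & x_2y_1 & x_2 & x_2y_2 & (1+x_2+x_4)y_1 & (1+x_2+x_4)(y_1+y_3) & (1+x_2+x_4)y_2\\
\text{(1d)} & x_1y_1z_1 & y_1z_1 & x_1 & x_1y_2 & V & (y_1+y_3)\cdot x_1z_1 & (1+x_2)y_2\\
\text{(1e)} & x_1y_1p & y_1p & x_1 & x_1y_2 & V & (y_1+y_3)\cdot x_1p & (1+x_2)y_2\\
\text{(1f)} & x_1y_2z_2 & x_1y_2 & z_2 & y_2z_2 & V & (1+y_2+y_4)\cdot x_1z_2 & (1+z_2+z_4)y_2
\end{array}
\]
We check the conditions of Proposition~\ref{prop:key} for all rows together.
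\begin{enumerate}[leftmargin=*]
\item By \eqref{eqn:cusp}, $X$ and $Y$ are cuspidal of different degrees. In particular, $XY$ is entire.
\item The expansions of $XY$ and $XZ$ both contain $V$, so both vanish at $\beta$.
\item We have $\|Z\|\ll1$ by Lemma~\ref{lem:mean}(1). Indeed, either $Z$ is isobaric, or $|Z|$ is at most $x_2^2+y_2^2$ or $y_2^2+z_2^2$, and these are isobaric by \eqref{eqn:CG}.
\item The product $\bar YZ$ is entire. In (1a), this is because any constituent of $x_2+x_4$ of degree $1$ is a character of order $3$. In the other rows, it follows from Lemma~\ref{lem:entire} with $k=2$, applied to $(\pi'',\pi')$ in (1f).
\item The product $XZ$ is entire. In (1b) and (1c), this is Lemma~\ref{lem:entire} with $j+k$ odd. In the other rows, $XZ$ is an element of $\fF_6$ times an isobaric sum whose constituents have degree at most $5$. That element is $X$ in (1a), $Z$ in (1d), $x_1p$ in (1e), and $x_1z_2$ in (1f).
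\end{enumerate}
This contradicts Proposition~\ref{prop:key}(2). \qed

\section{Proof of Theorem~\ref{thm:main}(2)}
\label{sec:2}

Here $V=x_3y_1$. Take $X=x_2y_1$, $Y=x_1$, and $Z=x_1y_2$, all of which are cuspidal. Then
\[
XY=(x_1+x_3)y_1,\qquad XZ=(x_1+x_3)(y_1+y_3),\qquad\bar YZ=(1+x_2)y_2.
\]
As in Section~\ref{sec:1}, the first two vanish at $\beta$, and the first and third are entire. By Proposition~\ref{prop:key}(2), $XZ$ is not entire. Hence $Z=\tilde X\otimes|\cdot|^{it}$ for some $t\in\mathbb{R}$. Since $\|X\|\,\|Y\|\geq-\E(XY)\geq1-O(\eps)$, it follows that
\begin{equation}
\label{eqn:Zlarge}
\|Z\|=\|X\|\gg1.
\end{equation}

On the other hand, $XY$ is a product of two cuspidal functions in two ways, namely $x_2y_1\cdot x_1$ and $x_1y_1\cdot x_2$. By Proposition~\ref{prop:key}(1), both
\[
f=x_2y_1+\bar{x}_1\qquad\text{and}\qquad g=x_1y_1+x_2
\]
have norm $O(\sqrt\eps)$. Now $\bar{y}_1g-\bar f=x_1(|y_1|^2-1)=Z$. Moreover, $|y_1Z|\leq|x_1|^4+|y_1|^4+y_2^2$, and the right-hand side is isobaric by \eqref{eqn:CG}, so $\|y_1Z\|\ll1$. Therefore
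\[
\|Z\|^2=\E\big((\bar{y}_1g-\bar f)\bar Z\big)\leq\|g\|\,\|y_1Z\|+\|f\|\,\|Z\|\ll\sqrt\eps,
\]
contrary to \eqref{eqn:Zlarge}. \qed

\section{Proof of Theorem~\ref{thm:main}(3)}
\label{sec:3}

Here $V=x_4y_2\chi$. Choose a constituent $\tau$ of $x_4\chi$ such that $\tau y_2$ vanishes at $\beta$. If $\tau$ has degree $3$, then $\tau\sim x_2\not\sim y_2$, and row (1a) with $(\pi',\tau)$ in place of $(\pi,\pi_0)$ gives a contradiction. Thus $\tau$ has degree $1$, $2$, or $5$.

\subsection{One of $\tau$ and $y_2$ has a self-twist}
\label{subsec:selftwist}

Call that one $X$, its self-twist $\psi$, and the other one $Y$. Put $Z=Y\psi$. Then $XZ=XY=\tau y_2$ is entire and vanishes at $\beta$. Comparing central characters shows that the order of $\psi$ divides the degree of $X$, which is coprime to the degree $m$ of $Y$. Hence $\psi^m$ is nontrivial and of finite order. Comparing central characters again, we see that $Y\otimes\psi\neq Y\otimes|\cdot|^{it}$ for all $t\in\mathbb{R}$. Thus $\bar YZ$ is entire, contrary to Proposition~\ref{prop:key}(2).

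\medskip

We may now assume that neither $\tau$ nor $y_2$ has a self-twist. By Theorem~\ref{thm:sym}, and because $\tau$ does not have degree $3$, it follows that
\begin{equation}
\label{eqn:types}
\text{$\pi$ is not octahedral and $\pi'$ is not tetrahedral.}
\end{equation}

\subsection{The case $x_4=y_4$}
\label{subsec:equal}

By \eqref{eqn:types} and Theorem~\ref{thm:sym}, $x_4$ is cuspidal. As representations of $\GL_2(\mathbb{C})$,
\[
A^2\otimes A^4\cong A^2\oplus A^4\oplus A^6\cong A^4\oplus{\textstyle\bigwedge^2}A^4,\qquad\text{where }A^{2k}=\Sym^{2k}\otimes{\det}^{-k}.
\]
Hence the function $x_2x_4$ is determined by the Satake parameters of $A^4(\pi)$, and so $x_2x_4=y_2y_4=y_2x_4$. Take $X=x_4\chi$, $Y=y_2$, and $Z=x_2$. Then $XZ=XY=V$ and $\bar YZ=x_2y_2$. These are entire by Lemma~\ref{lem:entire}, contrary to Proposition~\ref{prop:key}(2).

\subsection{The case $x_4\neq y_4$}
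\label{subsec:distinct}

Take $X=x_2y_2\chi$ and $Y=x_2$, and put
\[
h=|X|^2-|Y|^2=(1+x_2+x_4)(y_2+y_4).
\]
By \eqref{eqn:types}, each constituent of $1+x_2+x_4$ is a character, $x_2$, or $x_4$. Each constituent of $y_2+y_4$ is dihedral, a twist of $y_2$, or $y_4$. By \eqref{eqn:odd}, nothing in the first list is a twist of anything in the second. Thus $h$ and $h\chi$ are entire, and in particular
\[
\|X\|^2=\|Y\|^2+\E(h)\leq1+O(\eps).
\]
The product $XY=(1+x_2+x_4)y_2\chi$ is entire and vanishes at $\beta$, so $\|X+\bar Y\|\ll\sqrt\eps$ by Proposition~\ref{prop:key}(1). The expansion of $h\chi$ also contains $V$, and $|h|\leq|X+\bar Y|\,(|X|+|Y|)$. By Lemma~\ref{lem:mean}(3),
\[
1-O(\eps)\leq-\E(h\chi)\leq\E(|h|)\leq\|X+\bar Y\|\,(\|X\|+\|Y\|)\ll\sqrt\eps.
\]
This is false for small $\eps$, and the proof of Theorem~\ref{thm:main} is complete. \qed

\end{document}
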